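\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathsf E}
\newcommand{\Prob}{\mathsf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{Improved and exact constants\\ in the Esseen- and Rozovskii-type inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We lower the absolute constants in the Esseen- and Rozovskii-type bounds for the error of the normal approximation from $2.66$ and $2.73$ to $1.5$. We determine the asymptotically exact constants for all values of the parameters. For the unrestricted Esseen-type fraction the constant is $(4+3\sqrt5)/(6\sqrt{2\pi})=0.7119\ldots$, and the inequality holds with it, without a remainder, once the fraction is below an absolute threshold. For small values of the balancing parameter we find the exact absolute constants in this inequality and in the Rozovskii-type one. We also show that the Rozovskii-type constant grows logarithmically in the truncation level.
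\end{abstract}

\section{Introduction}

Consider independent centered random variables (r.v.'s) $X_1,\dots,X_n$ with distribution functions $F_k$ and variances $\sigma_k^2$, scaled so that $\sum_k\sigma_k^2=1$. Let $\Phi$ and $\ph$ be the standard normal distribution function and density, and put
$$
F(x)=\Prob(X_1+\dots+X_n<x),\qquad \Delta_n=\sup_x|F(x)-\Phi(x)|.
$$
The measures $\nu_k(dy)=y^2dF_k(y)$ add up to a probability measure $\nu$. The Lindeberg fraction and the sum of the truncated third moments are
$$
L(z)=\nu(|y|\ge z),\qquad M(z)=\int_{|y|<z}y\,d\nu,\qquad z>0.
$$
For $\eps,\gamma>0$ put $\lambda(\eps)=\sup_{0<z\le\eps}zL(z)$ and
$$
\ell_E(\eps,\gamma)=\sup_{0<z\le\eps}\{\gamma|M(z)|+zL(z)\},\qquad
\ell_R(\eps,\gamma)=\gamma|M(\eps)|+\lambda(\eps),
$$
where $\eps=\infty$ is allowed in $\lambda$ and $\ell_E$.

Bounds for $\Delta_n$ through algebraic truncated moments are due to Esseen~\cite{E69} and Rozovskii~\cite{R74}. In 2018 Gabdullin, Makarenko and Shevtsova~\cite{GMS18} strengthened them to
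\begin{equation}\label{main}
\Delta_n\le C_E(\eps,\gamma)\,\ell_E(\eps,\gamma),\qquad
\Delta_n\le C_R(\eps,\gamma)\,\ell_R(\eps,\gamma).
\end{equation}
(They write $L_{E,n}^3$ and $L_{R,n}^3$ for $\ell_E$ and $\ell_R$.) Below, $C_E$ and $C_R$ are the least possible constants in~\eqref{main}. The \emph{asymptotically exact constants} $C_E^*$ and $C_R^*$ are the upper limits, as $\ell\to0$, of the supremum of $\Delta_n/\ell$ over all sums whose fraction equals $\ell$. It is proved in~\cite{GMS18} that
$$
C_E(1,1),\,C_R(1,1)\le2.73,\qquad C_E(\infty,1)\le2.66,\qquad C_E^*(\infty,1)\le1.74 .
$$
The same authors extended \eqref{main} to general weight functions in~\cite{GMS19}. In~\cite{GMS21} they obtained the lower bounds $C_E(1,1),C_R(1,1)>0.5685$, $C_E^*(1,1)\ge0.4097$ and $C_R^*(1,1)\ge0.3989$. Both papers leave open whether $C_R(\eps,\gamma)$ is bounded as $\eps\to\infty$. We know of no later improvement of these estimates.

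Throughout,
$$
a=\frac1{6\sqrt{2\pi}},\qquad \rho=\frac{1+\sqrt5}2,\qquad b=\frac1{2\rho}=\frac{\sqrt5-1}4 .
$$

\begin{theorem}\label{T1}
For all $n$ and $F_1,\dots,F_n$,
\begin{equation}\label{expl}
\Delta_n\le\tfrac43\lambda(1)+\max\big\{\tfrac16\lambda(1),\ a|M(1)|+\tfrac16L(1)\big\}.
\end{equation}
Consequently, with $A(\eps)=3/(2\eps)$ for $\eps\le1$ and $A(\eps)=\frac32+a(1+\ln\eps)$ for $\eps>1$,
$$
C_E(\eps,\gamma)\le\frac4{3(\eps\wedge1)}+\max\Big\{\frac1{6(\eps\wedge1)},\frac a\gamma\Big\},\qquad
C_R(\eps,\gamma)\le\max\Big\{A(\eps),\frac a\gamma\Big\}.
$$
In particular, $C_E(\eps,\gamma)\le1.5$ for $\eps\ge1$, $\gamma\ge0.4$, and $C_R(1,\gamma)\le1.5$ for $\gamma\ge0.045$.
\end{theorem}

The next theorem gives \eqref{main} with constants that cannot be lowered.

\begin{theorem}\label{T2}
{\rm(i)} There is an absolute constant $\ell_0\in(0,1)$ such that
\begin{equation}\label{sharp}
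\Delta_n\le\frac{3+3\sqrt5+\gamma^{-1}}{6\sqrt{2\pi}}\;\ell_E(\infty,\gamma)
\end{equation}
whenever $0<\gamma\le1$ and $\ell_E(\infty,\gamma)\le\ell_0$. The constant in \eqref{sharp} equals $C_E^*(\infty,\gamma)$. If $\gamma\le a\ell_0$, then \eqref{sharp} holds with no restriction on the fraction, so that this constant also equals $C_E(\infty,\gamma)$.

{\rm(ii)} $C_R(\eps,\gamma)=a/\gamma$ for all $\eps>0$ and $\gamma\le a/A(\eps)$, for example for $\eps=1$ and $\gamma\le0.044$.

{\rm(iii)} For every $\gamma>0$, $C_R(\eps,\gamma)=a\ln\eps+O(1)$ as $\eps\to\infty$.
\end{theorem}

To treat all parameters, define the bounded continuous kernel
$$
H_x(y)=\frac{\Phi(x-y)-\Phi(x)+y\ph(x)}{y^2}+\frac{x\ph(x)}2,\qquad H_x(0)=0.
$$
Near zero, $H_x(y)=a_xy+O(y^2)$, where $a_x=(1-x^2)\ph(x)/6$ and $|a_x|\le a$. For finite $\eps$ put
$$
H_x^*(z)=\sup_{|y|\le z}\{H_x(y)-a_xy\,\mathbf 1(|y|<\eps)\}.
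$$
For a finite measure $\mu$, let $L_\mu$ and $M_\mu$ be defined as $L$ and $M$ with $\mu$ in place of $\nu$.

\begin{theorem}\label{T3}
For all $\eps,\gamma>0$, with $\eps=\infty$ allowed in the second formula,
\begin{align*}
C_R^*(\eps,\gamma)&=\max\bigg\{\frac a\gamma,\ \sup_x\Big(\rho\ph(x)+\int_0^\eps\frac{H_x^*(z)}{z^2}\,dz+\frac{H_x^*(\infty)}\eps\Big)\bigg\},\\
C_E^*(\eps,\gamma)&=\sup_{x,\mu}\Big\{\rho\ph(x)+\int H_x\,d\mu\Big\}\ \ge\ \rho\ph(0)+\frac a\gamma,
\end{align*}
where $\mu$ runs over the finite measures with $\gamma|M_\mu(z)|+zL_\mu(z)\le1$ for $0<z\le\eps$. For each of the two fractions, $\Delta_n\le C^*\ell+O(\ell^{4/3})$.
\end{theorem}

\begin{remark}
The choice $x=1/4$, $\mu=\delta_3$ (respectively, the bound $H_x^*(\infty)\ge H_x(3)$) shows that $C_E^*(1,1)$ and $C_R^*(1,1)$ exceed $0.73$. Thus
$$
0.73<C_E(1,1),\,C_R(1,1)\le1.5,\qquad 0.7119\ldots=C_E^*(\infty,1)\le C_E(\infty,1)\le1.5 .
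$$
The exact values of these three absolute constants are not found here. In particular, we do not compute $\ell_0$, and we do not know whether \eqref{sharp} with $\gamma=1$ holds for all sums. Our lower bounds use summands that are not identically distributed.
\end{remark}

\begin{remark}
By \cite[Corollary 1]{GMS19}, the constants in the inequalities of Osipov, Katz--Petrov and Wang--Ahmad do not exceed $C_E(1,1)$. So they too are at most $1.5$, while the bounds listed there are $1.87$, $1.87$ and $2.73$.
\end{remark}

As in~\cite{GMS18}, we use characteristic functions and the smoothing inequality of Prawitz. The main gain is the length of the interval on which the characteristic function is shown to be small. It is $\pi/(4\ell)$ in~\cite{GMS18}, and we reach the optimal length $\pi/(\rho\ell)$. To do so we replace symmetrization by a reduction to two-point laws. Reductions of this kind were used in normal approximation by Goldstein~\cite{G} and Tyurin~\cite{Ty}.

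The constant in \eqref{sharp} is the sum of a lattice term and a skewness term, as is Esseen's constant~\cite{E56} for the Lyapunov fraction. For that fraction, asymptotically sharp bounds are due to Chistyakov~\cite{Ch}. An analogue of Theorem~\ref{T2}(i) for identically distributed summands is due to He and Cheng~\cite{HC}, who also pass to a limit of hypothetical counterexamples. We do not use these results.

Section~\ref{S2} deals with one summand and Section~\ref{S3} with the characteristic function of the sum. The theorems are proved in Section~\ref{S4}.

\section{Inequalities for a single summand}\label{S2}

For $u,v>0$ let $X_{u,v}$ be the centered r.v. with values $-u$ and $v$. The law of every centered r.v. $X$ is a mixture of $\delta_0$ and the laws of the $X_{u,v}$ (see, e.g., \cite{Pi}). Denote the mixing measure by $\Pi_X(du,dv)$, and put
$$
Q(h)=\frac{1-\cos h}h=\int_0^1\sin(hx)\,dx .
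$$
For $X=X_{u,v}$, $h=u+v$, $f=\E e^{iX}$ and any function $G$ we have $\E X^2=uv$ and
\begin{equation}\label{two}
\E|X|G(|X|)=\frac{uv}h\big(G(u)+G(v)\big),\quad
1-|f|^2=\frac{2uv}hQ(h),\quad 1-\Re f=\frac{uv}h\big(Q(u)+Q(v)\big).
\end{equation}
Since $|f|$ is convex in the law and $1-|f|\ge(1-|f|^2)/2$, every centered $X$ satisfies
\begin{equation}\label{mix}
-\ln|\E e^{iX}|\ge1-|\E e^{iX}|\ge\int\frac{uv}{u+v}\,Q(u+v)\,d\Pi_X .
\end{equation}
Hence, if $\E X^2<\infty$ and $G(u)/u$ is bounded,
\begin{equation}\label{crit}
G(u)+G(v)\le Q(u+v)\ \text{ for all }u,v>0\quad\Longrightarrow\quad|\E e^{iX}|\le e^{-\E|X|G(|X|)} .
\end{equation}

We shall need three elementary bounds:
\begin{equation}\label{Q}
Q(h)+\frac h{15}\ge0.404\ \ (h\ge\tfrac52),\qquad Q(h)+\frac h{10}\ge0.595\ \ (h\ge\pi),\qquad Q'(h)\ge-0.3\ \ (h>0).
\end{equation}
The first two are trivial for $h\ge2\pi$. For $h\le2\pi$, minimize $(1-\cos h)/(2\pi)+\beta h$ with $\beta=\frac1{15},\frac1{10}$; the minimum is at $2\pi-\arcsin(2\pi\beta)$. For the third, $Q'$ decreases on $(0,\pi]$, and $Q'(h)\ge-(1+\sqrt{1+h^2})/h^2>-0.3$ for $h\ge4.3$. On $[\pi,4.3]$, interpolate linearly between $Q'(\pi)>-0.21$, $Q'(3.8)>-0.286$ and $Q'(4.3)>-0.289$, and use $|Q'''|\le\frac14$.

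\begin{lemma}\label{L1}
Let $\kappa_1(y)=\min\{|y|/5,\,17/30\}$ and $\kappa(y)=\min\{0.24|y|,\,0.6\}$. If $\E X=0$, $\E X^2=s<\infty$ and $f=\E e^{iX}$, then
\begin{gather}
|f|\le\exp\{-s/2+\E X^2\kappa_1(X)\},\label{one1}\\
|f-e^{-s/2}|+e^{-s/2}\le1-s/2+\E X^2\kappa(X).\label{one2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{crit}, inequality \eqref{one1} follows from $u\kappa_1(u)+v\kappa_1(v)\ge h/2-Q(h)$, where $u\le v$ and $h=u+v$. If $v\le17/6$, the left-hand side is at least $h^2/10$, and we apply Prawitz's inequality $\cos h-1+h^2/2\le0.0992h^3$ \cite{P73}. Otherwise it is at least $\frac{17}{30}h-\frac54(\frac{17}{30})^2>\frac{17}{30}h-0.402$, and we apply \eqref{Q}.

The function $(f,g)\mapsto|f-g|+g$ is convex, and it is nondecreasing in $g\in\mathbb R$. The function $e^{-s/2}$ is convex in $s$. So it suffices to prove \eqref{one2} for $X=X_{u,v}$ with $u\le v$. Put $s=uv$, $h=u+v$, $g=e^{-s/2}$.

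\emph{The case $v\ge5/2$.} By \eqref{two},
$$
|f-g|^2=(1-g)^2+\frac{2s}h\big[g(Q(u)+Q(v))-Q(h)\big].
$$
Use $\sqrt{x^2+y}\le x+y/(2x)$ with $x=1-g$. Also $Q(u)+Q(v)-Q(h)\le0.8u$, by \eqref{Q} and $Q(u)\le u/2$. It remains to show that
\begin{equation}\label{N}
N(u,v):=\frac{0.8u}{e^{uv/2}-1}+u(0.6-\kappa(u))\le Q(h)+\frac h{10}.
\end{equation}
The function $N$ decreases in $v$, and it decreases in $u$ for $u\ge5/2$. From $x/(e^x-1)\le1-x/2+x^2/12$ we get
$$
N(u,v)\le1.6/v+0.2u-0.135u^2\qquad(u\le5/2,\ v\le\pi).
$$
Thus $N<0.59$ if $v\ge\pi$, and $N\le N(\frac52,\frac52)<0.1$ if $u\ge5/2$. In both cases \eqref{Q} gives \eqref{N}. If $u\le5/2\le v\le\pi$, then $N+0.2u<0.94$. On the other hand, $Q(h)+h/10+0.2u\ge Q(v)+v/10\ge0.95$, by \eqref{Q} and the concavity of $Q$ on $[0,\pi]$.

\emph{The case $v\le5/2$.} Put $r^2=u^2+v^2$, $y=2s/r^2\le1$ and
$$
\zeta=\frac{f-1+s/2}s,\qquad \delta=\frac{g-1+s/2}s,\qquad \eta=\frac{\E X^2\kappa(X)}s=\frac{0.24\,r}{\sqrt{1+y}} .
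$$
The claim reads $|\zeta-\delta|\le\eta-\delta$. It holds if
\begin{equation}\label{fact}
(\Im\zeta)^2\le(\eta-\Re\zeta)(\eta+\Re\zeta-2\delta)
\end{equation}
and both factors are nonnegative. Since $\Re\zeta\le\E X^4/(24s)$, the first factor is at least $\eta(1-v/5.76)$.

For the second factor we use
$$
2e^{-x^2/2}-\cos x-1+x^2/2\le0.22x^3,\qquad0\le x\le5/2 .
$$
Indeed, for $x\le1$ the left-hand side is at most $5x^4/24+x^6/720$. On $[1,\frac52]$ the right-hand side minus the left exceeds $0.035$ at the multiples of $\frac14$ and has second derivative at most $3.3$, so it is positive. By the convexity of $\cos\sqrt x$ on $[0,\frac{25}4]$, $\Re f\ge\cos\sqrt s$. Therefore
$$
2\delta-\Re\zeta\le0.22\sqrt s=\tfrac{11}{12}\eta\sqrt{y(1+y)/2}\le\tfrac{11}{48}(1+3y)\eta .
$$
Finally, $\sin\sqrt x/\sqrt x$ is convex and decreasing on $[0,\frac{25}4]$, whence
$$
|\Im\zeta|=\frac1h\Big(\frac{\sin u}u-\frac{\sin v}v\Big)\le(v-u)\frac{v-\sin v}{v^3}\le\frac{v-u}6\Big(1-\frac{v^2}{24}\Big).
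$$
Here $(v-u)^2=r^2(1-y)$. Also $(1-v^2/24)^2\le1.14(1-v/5.76)$, because $0.14-0.198v+0.0724v^2>0$. So \eqref{fact} follows from $0.55(1-y^2)+\frac{11}{48}(1+3y)\le1$, where the left-hand side has maximum $0.994\ldots$
\end{proof}

\section{Estimates for characteristic functions}\label{S3}

From now on $f_k(t)=\E e^{itX_k}$, $f=\prod_kf_k$, $g(t)=e^{-t^2/2}$ and $t\ge0$. Unless stated otherwise, $\lambda$ is any number with $\lambda(1)\le\lambda\le1$, and $\Lambda=\ln(1/\lambda)$. Then $L(z)\le\min\{1,\lambda/(z\wedge1)\}$. Hence, for $\alpha,c>0$ and $0<t\le c/(\alpha\lambda)$,
\begin{equation}\label{trunc}
\int\min\{\alpha t|y|,c\}\,d\nu=\alpha t\int_0^{c/(\alpha t)}L(z)\,dz\le
\begin{cases}\lambda(c+\alpha t\Lambda)&\text{always},\\[1mm]
\alpha t\lambda\ln\dfrac{ec}{\alpha t\lambda}&\text{if }t\ge c/\alpha.\end{cases}
\end{equation}
For $t\ge c/\alpha$ the first bound follows from the second, as $x\ln(ec/x)\le c$.

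\subsection{Estimation of $|f(t)|$}

Since $\frac\pi{10}\ln\frac{17e}{3\pi}<\frac12$, inequalities \eqref{one1} and \eqref{trunc} give
\begin{equation}\label{mod}
|f(t)|\le e^{-t^2k(u)},\qquad k(u)=\frac{1-u}2+\frac\pi{10}u\ln u,\qquad\text{if }\ t=\frac{\pi u}{2\lambda}\ge\frac{17}6,\ \ u\le1 .
\end{equation}
This suffices for Theorem~\ref{T1}. For the sharp results we use the following test function. For $0<\delta\le0.1$ put
$$
\chi(x)=\min\Big\{1,\frac{(x-\frac12+\delta)_+}{2\delta}\Big\},\qquad
\psi(x)=\Big(1+\frac1{\sqrt5}\Big)\Big(1-\frac{b(1-\chi(x))}x\Big)_+ .
$$
The function $\psi$ is continuous and nondecreasing. It vanishes on $[0,b]$ and is constant on $[0.6,\infty)$. We have $(1+1/\sqrt5)b=1/\sqrt5$ and $\chi(y)=1-\chi(1-y)$. So for $x,y\ge0$ and $r=x+y-1$,
\begin{equation}\label{psi1}
x\psi(x)+y\psi(y)-(x+y)\ge\frac{r+\chi(x)-\chi(x-r)}{\sqrt5}+(b-x)_++(b-y)_+ .
\end{equation}
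Moreover,
\begin{equation}\label{psi2}
\int_0^\infty\frac{d\psi(x)}x=\int_0^\infty\frac{\psi(x)}{x^2}\,dx=\Big(1+\frac1{\sqrt5}\Big)\Big(\frac1{2b}+2b\Big)+O(\delta^2)=2\rho+O(\delta^2).
\end{equation}
The error is $O(\delta^2)$ because $\chi(x)-\mathbf1(x\ge\frac12)$ is odd about $\frac12$.

\begin{lemma}\label{L2}
Fix $\eps\in(0,\infty]$ and let $\lambda\ge\lambda(\eps)$ be small enough. Put $\lambda_1=\lambda/(\eps\wedge1)$ and
$$
p=\int\Big(1-\frac{21\lambda_1}{|y|}\Big)_+d\nu .
$$
There are $c,C>0$, depending only on $\eps$, such that
$$
|f(t)|\le\exp\{-c\lambda^{-1/8}\}\qquad\text{for}\qquad\frac{0.3}{\lambda_1}\le t\le T:=\frac\pi{\rho\lambda}\Big(1+\frac p{\sqrt5}-C\lambda^{3/4}\Big).
$$
\end{lemma}

\begin{proof}
Choose $c_0>0$ with $Q(h)\ge c_0h(2\pi-h)^2$ on $[0,2\pi]$. Put $\delta=\lambda^{3/8}$, $h_0=2\pi(1-\delta^2)$ and
$$
G(u)=c_0\delta^3u\Big[1-\psi\Big(\frac u{h_0}\Big)+\frac1{\sqrt5}\Big(1-\frac{h_0}u\Big)_+\Big].
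$$
Apply \eqref{psi1} with $x=u/h_0$, $y=v/h_0$, and let $h=u+v$. If $h\ge h_0$, then $r\ge(x-1)_++(y-1)_+$, so $G(u)+G(v)\le0$. If $h<h_0$, the Lipschitz bound for $\chi$ gives
$$
G(u)+G(v)\le c_0\delta^3\min\{h,(h_0-h)/\delta\}\le Q(h).
$$
For the last step use the first term of the minimum when $h\le\pi$, and the second together with $2\pi-h\ge2\pi\delta^2$ when $h>\pi$. Thus \eqref{crit} applies to each $tX_k$.

For the $t$ under consideration, $h_0/t\le21\lambda_1\le\eps$. By \eqref{psi2},
$$
\int\psi\Big(\frac{t|y|}{h_0}\Big)d\nu=\int L\Big(\frac{xh_0}t\Big)d\psi(x)\le\frac{t\lambda\rho}\pi\big(1+O(\delta^2)\big)\le1+\frac p{\sqrt5}-\delta^2
$$
if $C$ is large. Hence $-\ln|f(t)|\ge c_0\delta^5t^2\ge c\lambda^{-1/8}$.
\end{proof}

\subsection{Estimation of $|f(t)-g(t)|$}

Put $\sigma=\max_k\sigma_k$ and $S=\sum_k\sigma_k^4$.

\begin{lemma}\label{L3}
We have $\sigma^6\le3\lambda^2+\lambda^3$. If $2\sigma^2\le1$, then $S\le2\sqrt2\,\sigma\lambda$.
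\end{lemma}

\begin{proof}
Note that $\int y^{-2}d\nu_k\le1$. The first claim is trivial if $\sigma^2\le\lambda$. Otherwise, for $k$ with $\sigma_k=\sigma$,
$$
1\ge\int_0^\infty\frac2{z^3}\,\nu_k(|y|<z)\,dz\ge\int_{\lambda/\sigma^2}^\infty\frac2{z^3}\Big(\sigma^2-\frac\lambda{z\wedge1}\Big)dz=\frac{\sigma^6}{3\lambda^2}-\frac\lambda3 .
$$
Next, integrate $\min\{y^2,2\sigma_k^2\}\ge2\sigma_k^2-\sigma_k^4y^{-2}$ against $\nu_k$ and sum over $k$. This gives $S\le\int_0^{\sqrt2\sigma}2zL(z)\,dz$.
\end{proof}

Write $s_k=\sigma_k^2t^2$, $g_k=e^{-s_k/2}$, $z_k=f_k/g_k-1$, $R_k=f_k-1+s_k/2$, $m_k=t^2\int\kappa(ty)\,d\nu_k$ and $m=\sum_km_k$. By \eqref{trunc} and the monotonicity of $m/t^2$,
\begin{equation}\label{m}
m\le\lambda(0.6t^2+0.24\Lambda t^3)\quad(t\le2.5/\lambda),\qquad m\le0.225t^2\quad(t\le0.3/\lambda,\ \lambda\le0.12).
\end{equation}

\begin{lemma}\label{L4}
For all $t\ge0$,
\begin{gather}
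|f/g-1|\le e^m-1,\qquad\Big|f/g-1-\sum_kz_k\Big|\le e^m-1-m,\label{d1}\\
|f/g-1|\le\frac{|M(1)|t^3}6+\Big[0.532L(1)t^2+\frac{2\lambda-L(1)}{24}t^4\Big]+\frac{St^4}8+\frac{\sigma^2t^2m}2+m^2\Big(\frac13+\frac{e^m}6\Big).\label{d2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{one2} and $1+x\le e^x$, we have $|z_k|\le e^{m_k}-1$. Expanding $f/g=\prod(1+z_k)$ gives \eqref{d1}. It also gives
$$
\Big|f/g-1-\sum g_kz_k\Big|\le\prod(1+|z_k|)-1-\sum g_k|z_k|\le e^m-1-\sum g_km_k\le e^m-1-m+\frac{\sigma^2t^2m}2,
$$
since the second expression increases in each $|z_k|$. By convexity, $e^m-1-m\le m^2(\frac13+\frac16e^m)$. Further, $|\sum g_kz_k|\le|\sum R_k|+St^4/8$.

We bound $\sum R_k$ as in \cite{GMS18}. On $|y|<1$ use Taylor's formula and $\int_{|y|<1}y^2d\nu\le2\lambda-L(1)$. On $|y|\ge1$ use the inequality $|e^{ix}-1-ix+x^2/2|\le0.532x^2$ from \cite[Lemma~3]{GMS18}.
\end{proof}

\section{Proofs of the main results}\label{S4}

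\begin{lemma}[Prawitz \cite{P72}]\label{LP}
Let $K(u)=\frac12(1-|u|)+\frac i2\big[(1-|u|)\cot\pi u+\frac{\operatorname{sgn}u}\pi\big]$ for $0<|u|<1$. For all $T>0$ and $x\in\mathbb R$,
$$
\frac12-\mathrm{v.p.}\!\int_{-T}^Te^{-itx}K\Big(-\frac tT\Big)f(t)\frac{dt}T\le F(x)\le F(x+)\le\frac12+\mathrm{v.p.}\!\int_{-T}^Te^{-itx}K\Big(\frac tT\Big)f(t)\frac{dt}T .
$$
Moreover, $|K(u)|\le\frac{1.0253}{2\pi|u|}$ and $\big|K(u)-\frac i{2\pi u}\big|\le\frac12\big(1-|u|+\frac{\pi^2u^2}{18}\big)\le\frac12$.
\end{lemma}

\subsection{Proof of Theorem~\ref{T1}}

Let $\lambda=\lambda(1)$. Every standardized law is within $0.541$ of $\Phi$ (see \cite[Section~4]{GMS18}), so we may assume that $\lambda\le0.361$. Take $T=\pi/(2\lambda)$, $T_0\in[3,T]$ and $u_0=T_0/T$, and put $\omega(u)=\frac{\pi^2}4u^2k(u)$. Lemma~\ref{LP}, the inversion formula for $\Phi$ and \eqref{mod} give $\Delta_n\le I_0+I_1+I_2$, where
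\begin{align*}
I_0&=\frac1T\int_0^\infty\Big(1-\frac tT+\frac{\pi^2t^2}{18T^2}\Big)g\,dt\le\lambda(0.798-0.405\lambda+0.178\lambda^2),\\
I_1&=\frac2T\int_0^{T_0}\Big|K\Big(\frac tT\Big)\Big||f-g|\,dt+\frac{1.0253}\pi\int_{T_0}^\infty g\,\frac{dt}t,\qquad
I_2=\int_{u_0}^12|K(u)|e^{-\omega(u)/\lambda^2}du .
\end{align*}
The term $\frac1\pi\int_T^\infty g\,dt/t$ is absorbed in $I_0$, because $1-u+\pi^2u^2/18>1/\pi$.

\emph{The integral $I_2$.} For $y=1-u\le\frac12$ we have $0\le\frac1{\pi y}-\cot\pi y\le\frac{4y}\pi$ by convexity, so $2|K(u)|\le y+0.82y^3$. Also $k(u)\ge(\frac12-\frac\pi{10})y+\frac\pi{20}y^2$. Hence $2|K|\le5.39k$ on $[\frac12,1]$, and $e^{-x}\le1/(ex)$ yields
\begin{equation}\label{I2a}
I_2\le0.804\lambda^2(u_0^{-1}-1),\qquad u_0\ge\tfrac12 .
\end{equation}
Now let $0.13\le u_0\le\frac12$. By \eqref{I2a}, the interval $[0.8,1]$ contributes at most $0.201\lambda^2$. Elsewhere we use $e^{-x}\le4/(ex)^2$.

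On $[0.5,0.8]$ the function $\omega$ is concave, so $\omega^{-2}$ is convex. Its values at $0.5$, $0.65$, $0.8$ are at most $132$, $121.5$, $208$. Replace $\omega^{-2}$ and $y+0.82y^3$ by their chords between these points. This shows that the interval contributes at most $9\lambda^4$.

On $[0.13,0.5]$ the function $\sqrt u\,k(u)$ is concave, so $1/(uk^2)$ is convex. Checking the endpoints gives $1/(uk^2)\le49+103u$. Hence the integrand is at most $0.02902\lambda^4(49+103u)u^{-4}$. Altogether,
\begin{equation}\label{I2b}
I_2\le0.201\lambda^2+\lambda^4(0.474u_0^{-3}+1.495u_0^{-2}-0.77),\qquad0.13\le u_0\le\tfrac12 .
\end{equation}

\emph{The case $0.07\le\lambda\le0.361$.} Take $T_0=3$, so that $u_0=6\lambda/\pi>0.13$. By \eqref{I2a} and \eqref{I2b},
$$
\frac{I_0+I_2}\lambda\le\begin{cases}0.8661+0.206\lambda+0.178\lambda^2-0.77\lambda^3,&\lambda\le\pi/12,\\
1.219-1.209\lambda+0.178\lambda^2,&\lambda\ge\pi/12.\end{cases}
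$$
Both expressions are largest at $\lambda=\pi/12$, so $I_0+I_2\le0.919\lambda$. By \eqref{m} and \eqref{d1},
$$
I_1\le\frac{1.0253}\pi\big(\mathcal I(\lambda,\lambda\Lambda)+0.002\big),\qquad
\mathcal I(\lambda,y)=\int_0^3tg(t)\,\frac{e^{0.6\lambda t^2+0.24yt^3}-1}{t^2}\,dt .
$$
The quotient in this integral is convex in $t$. So $\mathcal I$ only increases if we replace the quotient by its linear interpolant at the points $t=j/4$, $j=0,\dots,12$. The weights of these points, to five decimals, are
\begin{gather*}
0.01032,\ 0.05966,\ 0.10875,\ 0.13975,\ 0.15006,\ 0.14200,\ 0.12127,\\
0.09464,\ 0.06801,\ 0.04523,\ 0.02792,\ 0.01604,\ 0.00523 .
\end{gather*}
The resulting finite sums give the following upper bounds.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$(\lambda,y)$&$(0.07,\,0.195)$&$(0.16,\,0.304)$&$(0.29,\,0.370)$&$(0.361,\,0.368)$\\\hline
$\mathcal I(\lambda,y)\le$&$0.119$&$0.266$&$0.508$&$0.637$\\\hline
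\end{tabular}
\end{center}
At these four points $\mathcal I+0.002\le1.771\lambda$. As $\mathcal I$ is jointly convex, the same holds on the broken line through them. Its three segments lie above the tangents to the concave curve $y=\lambda\Lambda$ at $\lambda=0.11$, $0.22$ and $1/e$, respectively. Since $\mathcal I$ increases in $y$, we get $I_1\le0.578\lambda$. Thus $\Delta_n\le1.497\lambda$, which implies \eqref{expl}.

\emph{The case $\lambda\le0.07$.} Take $T_0=0.3/\lambda$. By \eqref{I2b}, $I_2$ and the second term of $I_1$ add up to at most $0.201\lambda^2+109\lambda^4$. Insert \eqref{d2} into the first term of $I_1$. We have $\frac2T|K(t/T)|\le\frac1{\pi t}+\min\{\frac1T,\frac{0.0253}{\pi t}\}$ and $|M(1)|\le\lambda(1+\Lambda)$. So the term with $M(1)$ contributes at most
$$
a|M(1)|+\min\Big\{\frac{2\lambda}{3\pi},\,0.0253a\Big\}\lambda(1+\Lambda)\le a|M(1)|+0.01\lambda
$$
(consider $\lambda\le0.008$ and $\lambda\ge0.008$ separately). Bound the other four terms by Lemma~\ref{L3} and \eqref{m}, and integrate them against $\frac{1.0253}{\pi t}g(t)\,dt$ over $(0,\infty)$. They contribute at most
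$$
0.147L(1)+0.055\lambda,\quad0.279\lambda^{4/3},\quad\lambda^{5/3}(0.285+0.215\Lambda),\quad\lambda^2(0.208+0.381\Lambda+0.201\Lambda^2).
$$
Therefore $(\Delta_n-a|M(1)|-\frac16L(1))/\lambda$ is at most
$$
0.863+0.279\lambda^{1/3}+\lambda^{2/3}(0.285+0.215\Lambda)+\lambda(0.004+0.381\Lambda+0.201\Lambda^2)+0.178\lambda^2+109\lambda^3 .
$$
Every term is nondecreasing on $(0,0.07]$, and at $0.07$ the sum is less than $1.333$. This proves \eqref{expl}.

The bounds for the constants follow. For $\eps\le1$ use $\lambda(1)\le\lambda(\eps)/\eps$ and $|M(1)|\le|M(\eps)|+L(\eps)-L(1)$. For $\eps>1$ use the monotonicity of $\ell_E$ in $\eps$ and $|M(1)|\le|M(\eps)|+\lambda(\eps)(1+\ln\eps)$.\qed

\subsection{An asymptotic expansion and the proof of Theorem~\ref{T3}}

Put
$$
U(x)=-\frac S8\ph'''(x)-\frac12\sum_k\sigma_k^2\int\partial_x^2H_x(y)\,d\nu_k .
$$
Taylor's formula gives $H_x(y)=-\frac y2\int_0^1(1-s)^2\ph''(x-sy)\,ds$. Since $|\ph^{(4)}|\le3\ph(0)$, we have
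\begin{equation}\label{H2}
|\partial_x^2H_x(y)|\le\ph(0)|y|/2 .
\end{equation}
This derivative is also bounded. So $U=O(\lambda^{4/3})$ by Lemma~\ref{L3}.

\begin{lemma}\label{L6}
In the setting of Lemma~\ref{L2}, each of $F(x)$ and $F(x+)$ differs from $\Phi(x)+\int H_x\,d\nu+U(x)$ by at most
$$
\frac{\pi\ph(x)}T+O(\lambda^2\Lambda^2)=\frac{\rho\lambda\ph(x)}{1+p/\sqrt5}+O(\lambda^{7/4}),
$$
with constants depending only on $\eps$. The left-hand bound also holds for any larger $T=O(1/\lambda)$ such that $|f|\le\lambda^2$ on $[0.3/\lambda_1,T]$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{LP}. The range $|t|\ge0.3/\lambda_1$ contributes $O(\lambda^2)$. On the remaining range we use Lemmas \ref{L3}, \ref{L4} and \eqref{m} with $\lambda_1\ge\lambda(1)$ in place of $\lambda$. Since $|R_k|\le s_k$,
$$
z_k=R_k(1+s_k/2)-s_k^2/8+O(s_k^3e^{s_k/2}).
$$
Also $\sum\sigma_k^6\le\sigma^2S=O(\lambda^2)$. So \eqref{d1} gives
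$$
f=g\Big[1+\sum_kR_k\Big(1+\frac{\sigma_k^2t^2}2\Big)-\frac{St^4}8\Big]+O(\lambda^2\Lambda^2t^4e^{-t^2/4}).
$$
The main term is the Fourier--Stieltjes transform of $\Phi(x)+\int H_x\,d\nu+U(x)$, and it is negligible for $|t|\ge0.3/\lambda_1$. Finally,
$$
\pm\frac1TK\Big(\pm\frac tT\Big)=\frac i{2\pi t}\pm\frac1{2T}+O\Big(\frac{|t|}{T^2}\Big).
$$
The first term inverts the transform. The other two contribute $\pm\pi\ph(x)/T+O(\lambda^2\Lambda)$, by \eqref{m} and \eqref{d1}.
\end{proof}

\emph{Upper bounds in Theorem~\ref{T3}.} We may change the signs of all summands, so it suffices to bound $F(x+)-\Phi(x)$. For $\ell_E$, apply Lemma~\ref{L6} with $\lambda=\ell_E$ and take $\mu=\nu/\ell_E$. For $\ell_R$, take $\lambda=\lambda(\eps)$. As $H_x^*$ is nonnegative and nondecreasing, and $L(z)\le\lambda/(z\wedge\eps)$,
$$
\int H_x\,d\nu\le a|M(\eps)|+\int H_x^*(|y|)\,d\nu\le a|M(\eps)|+\lambda\Big(\int_0^\eps\frac{H_x^*(z)}{z^2}\,dz+\frac{H_x^*(\infty)}\eps\Big).
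$$
This gives both upper bounds, with remainder $O(\ell^{4/3})$.

The lower bounds come from the following construction.

\begin{lemma}\label{L7}
Let $x\in\mathbb R$, and let $\mu$ be a finite measure of bounded support with $zL_\mu(z)\le1$ for $z\le\eps$. As $\ell\to0$, there are sums with
$$
\frac{\Delta_n}\ell\ge\rho\ph(x)+\int H_x\,d\mu+o(1),
$$
$$
\frac{\ell_E}\ell\le\max\Big\{1,\sup_{z\le\eps}\big(\gamma|M_\mu(z)|+zL_\mu(z)\big)\Big\}+o(1),\qquad
\frac{\ell_R}\ell\le1+\gamma|M_\mu(\eps)|+o(1),
$$
the last relation referring to finite $\eps$.
\end{lemma}

\begin{proof}
Put $h=\ell/b=2\rho\ell$. Let $\xi_\theta$ denote a Bernoulli r.v. with mean $\theta$. We use two groups of independent summands.

Move the mass of $\mu$ to the grid $h(1-h^3)\mathbb Z$, rounding towards zero if $|y|<\eps$ and away from zero otherwise. Call the result $\mu_h$. For every $z\le\eps$ there is $z'\in[z,\eps]$ with $L_{\mu_h}(z)=L_\mu(z')$ and $M_{\mu_h}(z)=M_\mu(z')+O(h)$. The first group consists of copies of $jh(\xi_{h^3}-h^3)$, where $j\ne0$ is an integer and $|j|=O(1/h)$. Each copy adds to $\nu$ an atom of mass $O(h^3)$ at $jh(1-h^3)$, and another atom that is lighter by a factor $O(h^3)$. We choose the numbers of copies so that the group contributes $\ell\mu_h$, restricted to $y\ne0$, up to $O(h^2)$ in total variation.

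The second group consists of pairs $h(\xi_\theta-\theta)$, $-h(\xi'_\theta-\theta)$ with $\theta\in[b,\frac12]$. One more symmetric summand with values in $\{0,\pm h\}$ brings the total variance to $1$. We choose the parameters $\theta$ so that their distribution, weighted by variance, tends to the law with density $b\theta^{-3}$ on $[b,\frac12]$. This is a probability density, since $\frac1{2b}-2b=1$.

The contribution of the second group to $\nu$ is symmetric and is supported in $[-h,h]$. A pair puts the share $\theta$ of its mass at $|y|=\theta h$ and the share $1-\theta$ at $|y|=(1-\theta)h$. So the limit law of $|y|/h$ has density $bz^{-2}$ on $[b,\frac12]$ and $bz(1-z)^{-3}\ge bz^{-2}$ on $[\frac12,1-b]$. Its tail is therefore at most $b/z$, and the tails converge uniformly. Hence this group adds nothing to $M$, adds at most $\ell(1+o(1))$ to $zL(z)$ for $z\le h$, and adds nothing to $L(z)$ for $z>h$. For $z\le h$ the first group adds only $O(\ell^2)$ to $M(z)$ and $zL(z)$.

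This proves the bounds for the fractions. It also shows that $\lambda(\eps)\le\ell(1+o(1))$, and that $\int H_{x'}\,d\nu=\ell\int H_x\,d\mu+o(\ell)$ if $x'\to x$.

The sum lives on a lattice of span $h$ and is asymptotically normal. An interval of length $\delta$ contains at most $\delta/h+1$ lattice points. So there are points $x'\to x$ with $F(x'+)-F(x')\ge h\ph(x)+o(h)$. By Lemma~\ref{L6},
$$
F(x')-\Phi(x')\ge\ell\int H_x\,d\mu-\rho\ell\ph(x)+o(\ell).
$$
Adding these two inequalities completes the proof.
\end{proof}

\emph{Lower bounds in Theorem~\ref{T3}.} Restricting an admissible $\mu$ to a long symmetric interval keeps it admissible and changes $\int H_x\,d\mu$ arbitrarily little. So Lemma~\ref{L7} gives the formula for $C_E^*$.

Let $\mu_{\theta,w,z}$ have density $\theta y^{-2}$ on $\{ze^{-|w|/\theta}\le y\operatorname{sgn}w\le z\}$. Its first moment is $w$, and its tail at $z'\le z$ is at most $\theta(1/z'-1/z)$. The integral of $H_x$ against it tends to $a_xw$ as $z\to0$. Taking $x=0$, $w=(1-\theta)/\gamma$ and $\theta\to0$ gives $C_E^*\ge\rho\ph(0)+a/\gamma$. Taking $x=0$, $\theta=1$ and $w\to\infty$ gives $C_R^*\ge a/\gamma$.

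Finally, take a fine partition $0<z_0<\dots<z_N=\eps$ with $z_0$ small. For $j<N$ put the mass $1/z_j-1/z_{j+1}$ at a point where the supremum $H_x^*(z_j)$ is nearly attained. Put the mass $1/\eps$ at a point where $H_x^*(\infty)$ is nearly attained. Add $\mu_{1,w,z}$ with $z\le z_0$ small and $w$ chosen so that $M_\mu(\eps)=0$. The resulting measure satisfies the hypothesis of Lemma~\ref{L7}, and $\int H_x\,d\mu$ is arbitrarily close to $\int_0^\eps H_x^*(z)z^{-2}dz+H_x^*(\infty)/\eps$. Theorem~\ref{T3} is proved.\qed

\subsection{Proof of Theorem~\ref{T2}}

Part (ii) and the upper bound in (iii) follow from Theorem~\ref{T1} and $C_R\ge C_R^*\ge a/\gamma$. For $z<\eps$ we have $H_0^*(z)\ge H_0(-z)+az\ge az-\ph(0)/z$. So Theorem~\ref{T3} gives $C_R^*(\eps,\gamma)\ge a\ln\eps$ for $\eps\ge1$, which completes (iii).

For (i), denote the constant in \eqref{sharp} by $C_\gamma=\rho\ph(0)+a/\gamma$. Write $H_x(y)=H^0(|y|)+yH^1(|y|)$, and put $V(z)=(H^0)'(z)/z$ and $W(z)=-(H^1)'(z)$. We have $H^0(0)=H^1(\infty)=0$, the function $zV(z)$ is integrable, and $W(z)=O(z^{-3})$. By Fubini's theorem,
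\begin{equation}\label{VW}
\int H_x\,d\mu=\int_0^\infty V(z)\,zL_\mu(z)\,dz+\int_0^\infty W(z)M_\mu(z)\,dz .
\end{equation}

\begin{lemma}\label{L8}
If $x^2\le\frac12$, then $W\ge0$ and $\int_0^\infty W\,dz=a_x$. Further, there is an absolute $c>0$ such that
$$
\rho\ph(x)+\int H_x\,d\mu\le C_\gamma-c\min\{x^2,1\}
$$
for all $x$, all $\gamma\le1$ and all finite $\mu$ with $\sup_{z>0}\{\gamma|M_\mu(z)|+zL_\mu(z)\}\le1$.
\end{lemma}

\begin{proof}
Put $X=x^2$, $\ph=\ph(x)$ and $e_j(w)=w^je^{-w}/j!$. With $w=v^2/2$ we have $\ph(x-v)=\ph\cdot(\mathcal C(w)+xv\,\mathcal S(w))$, where
$$
\mathcal C=\sum_{j\ge0}c_je_j,\quad c_j=\frac{X^j}{(2j-1)!!},\qquad\mathcal S=\sum_{j\ge0}n_je_j,\quad n_j=\frac{X^j}{(2j+1)!!}.
$$
Substitute this in $H_x(y)=y^{-2}\int_0^y(\ph-\ph(x-v))\,dv+x\ph/2$. With $D(w)=(1-\mathcal C(w))/w$ we obtain
$$
H^1(z)=\frac\ph2\int_0^1s^2D\Big(\frac{s^2z^2}2\Big)ds=-\ph\int_0^1s(1-s)\,\mathcal C'\Big(\frac{s^2z^2}2\Big)ds,
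$$
\begin{equation}\label{VWf}
V(z)=-x\ph\int_0^1s^3\mathcal S'\Big(\frac{s^2z^2}2\Big)ds,\qquad W(z)=z\ph\int_0^1s^3(1-s)\,\mathcal C''\Big(\frac{s^2z^2}2\Big)ds .
\end{equation}
Note that $(\sum d_je_j)'=\sum(d_{j+1}-d_j)e_j$. In particular, the total variation of $\sum d_je_j$ on $(0,\infty)$ is at most that of the sequence $(d_j)$. Since $c_{j+1}\le Xc_j$, we also have $\mathcal C''\ge(1-2X)\mathcal C$. As $H^1(0)=a_x$, this proves the first assertion.

\emph{Step 1: $\int|W|\,dz\le a$ for all $x$.} It suffices to show that the variation of $D$ is at most $e^{X/2}$. Write
$$
D=\Big(\frac{1-e^{-w}}w-\frac{e^{-w}}2\Big)-\sum_{j\ge0}d_je_j,\qquad d_0=X-\frac12,\quad d_j=\frac{c_{j+1}}{j+1}\ \ (j\ge1).
$$
The bracket decreases from $\frac12$ to $0$. If $X\le6$, then $X^2/6=d_1\ge d_2\ge\cdots$. So the variation is at most
$$
\max\{X,\,1-X+X^2/3\}\le1+X/2+X^2/8\le e^{X/2}.
$$
If $X>6$, then $(d_j)$ is unimodal and $\frac12<d_0<d_1$. So the variation is at most
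$$
2\max_{j\ge2}\frac{c_j}j\le\frac83\max_{j\ge2}\frac{(X/2)^j}{j!}\le\frac{16}{3e^2}e^{X/2}<e^{X/2}.
$$

\emph{Step 2.} By \eqref{VW} and Step 1,
$$
\int H_x\,d\mu\le\Big(\frac1\gamma-1\Big)a+\int|W|\,dz+P,\qquad P:=\int(V-|W|)_+\,dz .
$$
So we must show that $P\le\Gamma-c\min\{X,1\}$, where $\Gamma=\rho(\ph(0)-\ph)+a-\int|W|\,dz$. The sequence $(n_j)$ is unimodal, and $\int_0^\infty e_j(v^2/2)\,dv\le\sqrt{\pi/2}$. Hence
$$
P\le\int V_+\,dz\le\tfrac13\sqrt{\pi/2}\;|x|\,\ph\max_jn_j .
$$
If $X\ge3$, use $\sum_j|x|n_j=e^{X/2}\int_0^{|x|}e^{-v^2/2}dv$. It gives $P\le\frac\pi6\ph(0)$, while $\Gamma\ge1.25\ph(0)$.

If $X\le3$, then $P\le0.418|x|\ph$. For $\frac12\le X\le3$ this is at most $0.6X\ph$, while $\Gamma\ge\rho X\ph/2>0.8X\ph$. For $X\le\frac12$ the first assertion gives $\Gamma\ge(\frac\rho2+\frac14)X\ph>1.059X\ph$, and $P\le1.03X\ph$ if $X\ge\frac16$.

It remains to consider $X\le\frac16$. If $x\le0$, then $V\le0$ and $P=0$. Let $x>0$. The function $-\mathcal S'$ is decreasing with values in $[0,1]$, and $\mathcal C''\ge\frac23\mathcal C\ge-\frac23\mathcal S'$. Chebyshev's integral inequality for the measure $s^3ds$ yields
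$$
V-W\le\ph\int_0^1s^3\Big(x-\frac23z(1-s)\Big)\Big|\mathcal S'\Big(\frac{s^2z^2}2\Big)\Big|ds\le\ph\cdot\Big(\frac x4-\frac z{30}\Big)_+ .
$$
Thus $P\le\frac{15}{16}X\ph$.
\end{proof}

Lemma~\ref{L8} and Theorem~\ref{T3} show that $C_E^*(\infty,\gamma)=C_\gamma$ for $\gamma\le1$. Once $\ell_0$ is known to exist, the last claim of (i) follows, because $C_\gamma\ell\ge1$ when $\ell\ge\ell_0$ and $\gamma\le a\ell_0$.

Suppose that no $\ell_0$ exists. After changing signs if necessary, we get a sequence of sums, parameters $\gamma\le1$ and points $x$ such that
\begin{equation}\label{bad}
\ell=\ell_E(\infty,\gamma)\to0,\qquad F(x+)-\Phi(x)>C_\gamma\ell .
\end{equation}
We omit the index of the sequence, and we use Lemmas \ref{L2}, \ref{L3} and \ref{L6} with $\lambda=\ell$. Lemmas \ref{L6} and \ref{L8} imply that $x\to0$ and $p\to0$. Put
$$
d(z)=\ell/\gamma-M(z)\ge zL(z).
$$
We show that $d$ is large for $z$ of order $\ell$, and then that \eqref{bad} leaves too little mass for $d$ to become small.

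\medskip\emph{Step 1: along a subsequence, $d(42\ell)\ge\ell/2$.} Assume that $\gamma\to\bar\gamma$. If $\bar\gamma=0$, the claim is clear, since $|M(z)|\le z$. Let $\bar\gamma>0$ and $h=\ell/b$. Let $\Pi$ be the image of the probability measure $\sum_kuv\,\Pi_{X_k}(du,dv)$ under division by $h$. The image of $\nu$ under the same scaling is
$$
\int\frac{u\delta_{-u}+v\delta_v}{u+v}\,d\Pi .
$$
As $L(zh)\le b/z$, the measures $\Pi$ are tight. Along a subsequence they converge to a measure $\bar\Pi$ on $[0,\infty)^2$. The images of $\nu$ then converge to the corresponding measure $\bar\nu$, and
\begin{equation}\label{lim}
\bar\gamma|M_{\bar\nu}(z)|+zL_{\bar\nu}(z)\le b\qquad\text{for almost all }z .
\end{equation}
Put $q(y)=Q(y)/y$, $q(0)=\frac12$. By \eqref{mix}, $-\ln|f(t)|\ge t^2\int q(th(u+v))\,d\Pi$. Suppose that $\int q(2\pi(u+v))\,d\bar\Pi>0$. Then $|f(t)|$ is exponentially small for $|th-2\pi|\le\theta$, with some fixed $\theta>0$. The number $T$ of Lemma~\ref{L2} satisfies $Th\to2\pi$, so Lemma~\ref{L6} holds with $T=(2\pi+\theta)/h$. This replaces $\rho$ there by a smaller constant, which contradicts \eqref{bad} and Lemma~\ref{L8}. Hence $u+v\in\{1,2,\dots\}$ almost surely with respect to $\bar\Pi$.

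Now \eqref{psi1}, \eqref{psi2} and \eqref{lim} give
$$
1+\int\frac{\frac{u+v-1}{\sqrt5}+(b-u)_++(b-v)_+}{u+v}\,d\bar\Pi\le\int\psi(|y|)\,d\bar\nu\le1+O(\delta^2)-\bar\gamma\int\frac{|M_{\bar\nu}(z)|}z\,d\psi(z).
$$
Let $\delta\to0$. We find that $u+v=1$ and $u,v\ge b$ almost surely, and that $M_{\bar\nu}=0$ on $(b,\frac12)$. So the restriction of $\bar\nu$ to $(-\frac12,\frac12)$ is symmetric. Each pair $(u,v)\ne(\frac12,\frac12)$ is determined by its atom in this interval. Therefore $\bar\nu$ is symmetric, and it is supported in $[-1,1]$. It follows that $M(42\ell)=o(\ell)$, which proves the claim.

\medskip\emph{Step 2: a second-order estimate.} Fix a small $z_0>0$ and put
$$
I=2\int_0^{z_0}zL(z)\,dz,\qquad J=\int_0^{z_0}z\,d(z)\,dz,\qquad Z=\sum_k\sigma_k^2\int_{|y|<z_0}|y|\,d\nu_k .
$$
We have $J\ge\int_0^{z_0}z^2L(z)\,dz$ and $zL(z)\le\ell$. Together with the Cauchy--Schwarz inequality, this gives
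\begin{equation}\label{IJZ}
J\ge\frac{I^2}{8\ell},\qquad L(z_0)\le\frac{3J}{z_0^3},\qquad Z\le\sigma\sqrt{SI}.
\end{equation}
We claim that, if $z_0$ is small enough,
\begin{equation}\label{goal}
\ell p+J=O(\ell^{7/4}).
\end{equation}

Let $\theta$ denote any quantity that the choice of $z_0$ makes as small as we please for all late terms of the sequence. By \eqref{VW} and Lemma~\ref{L8},
$$
\int H_x\,d\nu=\frac{a_x\ell}\gamma+\int_0^\infty V(z)\,zL(z)\,dz-\int_0^\infty W(z)\,d(z)\,dz,\qquad W\ge0 .
$$
By \eqref{VWf}, on $[0,z_0]$ we have $V=\ph(0)x(\frac14+\theta)$ and $W=\ph(0)z(\frac1{20}+\theta)$. Also $\int_0^\infty z|V|\,dz\le|x|$. So the range $z>z_0$ contributes at most $|x|L(z_0)=o(J)$. By \eqref{H2} and $\sigma^2L(z_0)=o(J)$,
$$
U(x)\le\ph(0)\big[-(\tfrac38+\theta)xS+\tfrac14Z\big]+o(J).
$$
Since $\gamma\le1$,
$$
\frac{\rho\ph(x)}{1+p/\sqrt5}+\frac{a_x}\gamma-C_\gamma\le-\ph(0)\Big[\Big(\frac\rho2+\frac14+o(1)\Big)x^2+\Big(\frac\rho{\sqrt5}+o(1)\Big)p\Big].
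$$
Insert these bounds in Lemma~\ref{L6}. Using \eqref{bad} and $|x|(I+S)\le2\ell x^2+8J+S^2/\ell$, we get
$$
0<-1.059\ell x^2+\frac{x(I-3S)}8+\frac Z4-0.723\ell p-\frac J{20}+\theta\Big(\ell x^2+J+\frac{S^2}\ell\Big)+O(\ell^{7/4}).
$$
The terms containing $x$ add up to at most $(I-3S)^2/(270\ell)$. By \eqref{IJZ}, $(\frac1{20}-\theta)J\ge0.006I^2/\ell+0.001J$. Hence
\begin{equation}\label{B}
0.723\ell p+0.001J\le B+O(\ell^{7/4}),\qquad B=\frac Z4+\frac{0.034S^2-0.022SI-0.0022I^2}\ell .
\end{equation}
If $\sigma^2\le\ell^{4/5}$, then $Z$ and $S^2/\ell$ are $O(\ell^{9/5}\ln(1/\ell))$, and \eqref{goal} follows.

Let $\sigma^2>\ell^{4/5}$. Put $Y=\ell S/\sigma^2$ and $w=\sigma^3\ell^{-1}\sqrt{I/S}$. By Lemma~\ref{L3}, $\sigma^6\le3.01\ell^2$ and $\sigma^4\le S\le2\sqrt2\sigma\ell$. With \eqref{IJZ}, this gives
$$
Z\le Yw,\qquad S^2/\ell\le4.91Y,\qquad SI/\ell\ge Yw^2,\qquad I^2/\ell\ge Yw^4/3.01 .
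$$
Since $w^4\ge18w^2-81$, we obtain
$$
B\le Y(0.167+w/4-0.022w^2-0.00073w^4)\le0.68Y .
$$
Finally, $\sigma_k^2\le z^2+\nu_k(|y|\ge z)$ implies $S\le z^2+\sigma^2L(z)$. For $z=\ell^{9/10}$ we have $L(z)\le(1+o(1))p$, so $Y\le\ell^2+(1+o(1))\ell p$. Now \eqref{B} yields \eqref{goal}.

\medskip\emph{Step 3: the contradiction.} By \eqref{goal}, $L(42\ell)\le2p=O(\ell^{3/4})$. By Step 1, for $42\ell\le z\le\ell^{1/3}$,
$$
d(z)\ge d(42\ell)-zL(42\ell)\ge\ell/2-O(\ell^{13/12}).
$$
Hence $J\ge(\frac14+o(1))\ell^{5/3}$. This contradicts \eqref{goal}, because $\frac53<\frac74$. Theorem~\ref{T2} is proved.\qed

\end{document}
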